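\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\oM}{\overline M}
\newcommand{\bt}{\mathbf t}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of the cell decomposition of $\cB_{\ge 0}$]
{A short proof of the cell decomposition of the nonnegative part
of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rietsch's theorem, conjectured by Lusztig, that
intersections of opposed Bruhat cells cut the nonnegative part
$\cB_{\ge0}$ of a flag variety into algebraically parametrized cells.
The same induction yields the Marsh--Rietsch parametrization. It uses only
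the Bruhat decomposition, two identities in $SL_2$ and Lusztig's
description of the monoid $U^-_{\ge0}$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\cB$ be the flag variety of a split real reductive group $G$. For
$v\le w$ in the Weyl group let $\cR_{v,w}\subseteq\cB$ be the corresponding
intersection of opposed Bruhat cells. Lusztig \cite{Lu} defined the
nonnegative part $\cB_{\ge0}$ and conjectured that
$\cR_{v,w}\cap\cB_{\ge0}$ is a cell of dimension $m=\ell(w)-\ell(v)$.
Rietsch \cite{Ri} proved this in the following form: some algebraic map
$(\R^*)^m\to\cR_{v,w}$ restricts to a homeomorphism
$\R_{>0}^m\to\cR_{v,w}\cap\cB_{\ge0}$. Her proof uses the positivity of the
canonical basis, a reduction to simply laced groups, and the symmetry of
$\cB_{\ge0}$ in $B^+$ and $B^-$. Marsh and Rietsch \cite[Theorem 11.3]{MR}
found an explicit map and a proof without canonical bases. They
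parametrize the components of Deodhar's decomposition \cite{De}, invert
these parametrizations by a generalized Chamber Ansatz, and obtain the
signs of the parameters from those of generalized minors. A separate
argument shows that positive parameters give nonnegative points. The
extension to Kac--Moody groups by Bao and He \cite{BH1} uses both
canonical bases and the Chamber Ansatz. The later work on product
structures \cite{BH2,HX} takes the parametrization of the cells of
$\cB_{\ge0}$ as an input.

The proof given here needs no representations or minors, and treats all
types alike. Its idea is to take the closure in $G$ as well as in $\cB$.
Let $\oM$ be the closure of $U^-_{\ge0}T_{>0}U^+$ in $G$. Suppose that
$g\in\oM\cap B^-\dot v$ and $vs_i>v$. Then there are elements
$\xi\in U^+_{\ge0}$, arbitrarily close to $1$, such that
\[
 \xi\,g\,y_i(t)\in u\,y_i(ct)\,T_{>0}U^+\qquad\text{for all }t\in\R,
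\]
where $u\in U^-_{\ge0}$ and $c>0$ do not depend on $t$. This one formula
produces nonnegative points for $t>0$ and excludes them for $t<0$
(Lemma~\ref{sign}). It takes the place of the canonical basis in \cite{Ri}
and of both of the above arguments in \cite{MR}. The theorem
(Proposition~\ref{main}) then follows by induction on $\ell(w)$.

Several ingredients are borrowed. The recursion on $\cR_{v,w}$ goes back to
Kazhdan and Lusztig \cite{KL} and to Deodhar \cite{De}. Moving a flag into
the big cell by a small nonnegative element is a device of Rietsch, and
Lemma~\ref{reduce}, which we reprove, is a form of
\cite[Lemmas 3 and 4]{Ri}. The products that parametrize the cells, the
observation that they lie in $B^-\dot v$, and the idea of reaching
$\dot s_i$ as a limit come from \cite{MR}. The new step is
Lemma~\ref{sign}.

\section*{Preliminaries}

Fix a pinning $(T,B^+,B^-,x_i,y_i;\,i\in I)$ of the connected split
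reductive group $G$, as in \cite{Lu}. We work throughout with real points
in their usual topology. Let $U^\pm$ be the unipotent radical of $B^\pm$,
let $T_{>0}$ be the identity component of $T$, and let $\alpha_i$ and
$\alpha_i^\vee$ be the simple roots and coroots. The Weyl group $W$ has
simple reflections $s_i$, length function $\ell$, Bruhat order $\le$ and
longest element $w_0$. We represent $s_i$ by
$\dot s_i=x_i(-1)y_i(1)x_i(-1)$. The choice of the other representatives
$\dot w$ will not matter. The elements $x_i(a)$ and $y_j(b)$ commute for
$i\ne j$, and multiplying matrices in $SL_2$ gives
\begin{align}
 x_i(a)\,y_i(b)&=y_i(b/d)\,\alpha_i^\vee(d)\,x_i(a/d)
   &&(d=1+ab\ne0),\label{xy}\\
 x_i(a)\,\dot s_i&=y_i(1/a)\,\alpha_i^\vee(a)\,x_i(-1/a)
   &&(a\ne0).\label{xs}
\end{align}

We use the standard properties of the Bruhat decomposition (see
\cite{Sp}). In particular, multiplication $U^-\times T\times U^+\to G$ is
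an open embedding. For $a\ne0$ we have $y_i(a)\in B^+\dot s_iB^+$ and
$x_i(a)\in B^-\dot s_iB^-$, and
$B^\pm\dot wB^\pm\dot s_iB^\pm=B^\pm\dot w\dot s_iB^\pm$ whenever
$ws_i>w$. Let $N_i\subseteq U^+$ be the product of the root subgroups for
the positive roots other than $\alpha_i$. It is the unipotent radical of
the parabolic subgroup $B^+\cup B^+\dot s_iB^+$, so it is normalized by
$y_i(t)$ and by $\dot s_i$.

\subsection*{Total positivity in $U^-$}
Let $U^-_{\ge0}$ and $U^+_{\ge0}$ be the monoids generated by the $y_i(a)$
and by the $x_i(a)$ respectively, with $a\ge0$. Put
$U^-(w)=U^-_{\ge0}\cap B^+\dot wB^+$. We quote one result on total
positivity, on which \cite{Ri} and \cite{MR} also rely. By
\cite[2.7, 2.8]{Lu}, for every reduced expression
$w=s_{i_1}\cdots s_{i_n}$,
\begin{equation}\label{Uw}
 U^-(w)=\{y_{i_1}(a_1)\cdots y_{i_n}(a_n)\mid a_1,\dots,a_n>0\}.
\end{equation}
This comes down to identities in rank two, which are written out in
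\cite[\S3]{BZ}.

It follows that $U^-_{\ge0}$ is the closure of $U^-(w_0)$, as in
\cite[4.2]{Lu}. Indeed, a reduced expression for $w_0$ contains one for
every $w$, so the product map in \eqref{Uw} for $w_0$ takes
$\R_{\ge0}^{\ell(w_0)}$ onto $U^-_{\ge0}$. This map is proper, because the
continuous homomorphism $U^-\to\R$ with $y_i(a)\mapsto a$ for all $i$ sends
the product to $\sum a_k$. Hence its image is closed.

\subsection*{Total positivity in $\cB$}
We regard $\cB\cong G/B^+$ as the variety of Borel subgroups, with
$g\cdot B=gBg^{-1}$. By definition $\cB_{\ge0}$ is the closure of
$U^-(w_0)\cdot B^+$, or equivalently of $U^-_{\ge0}\cdot B^+$. We
abbreviate $B\in\cB_{\ge0}$ to $B\ge0$. Put
\begin{gather*}
 \cC_w=B^+\dot w\cdot B^+,\qquad \cC^v=B^-\dot v\cdot B^+,\\
 \cR_{v,w}=\cC^v\cap\cC_w,\qquad \cR_{v,w;>0}=\cR_{v,w}\cap\cB_{\ge0}.
\end{gather*}
The set $\cR_{v,w}$ is empty unless $v\le w$, so $\cB_{\ge0}$ is the
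disjoint union of the $\cR_{v,w;>0}$ with $v\le w$. Our indexing is that of
\cite{MR}. The variety called $\cR_{w,w'}$ in \cite{Ri} is our
$\cR_{w_0w',\,w_0w}$.

\subsection*{Key Example}
The map $u\mapsto u\cdot B^+$ identifies $U^-$ with the open set $\cC^1$,
and $U^-_{\ge0}$ is closed in $U^-$. So for $u\in U^-$ we have
$u\cdot B^+\ge0$ exactly when $u\in U^-_{\ge0}$. In other words,
\begin{equation}\label{big}
 \cR_{1,w;>0}=U^-(w)\cdot B^+.
\end{equation}
Now let $u\in U^-(w)$ and $ws_i>w$. Then
\begin{equation}\label{neg}
 u\,y_i(t)\cdot B^+\notin\cB_{\ge0}\qquad\text{for }t<0.
\end{equation}
Otherwise $uy_i(t)\in U^-(ws_i)$, and \eqref{Uw} gives $uy_i(t)=u'y_i(a)$
with $u'\in U^-(w)$ and $a>0$. Then $u=u'y_i(a-t)$ lies in $U^-(ws_i)$,
which is disjoint from $U^-(w)$.

\section*{Proof of the Cell Decomposition}

Let $M=U^-_{\ge0}T_{>0}U^+$, and let $\oM$ be its closure in $G$. Note that
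the last factor is the whole of $U^+$.

\begin{lemma}\label{M}
\textup{(a)} We have $\oM\cdot B^+\subseteq\cB_{\ge0}$,\quad
$\oM\,T_{>0}U^+=\oM$\quad and\quad $\oM\cap B^-U^+=M$.

\textup{(b)} If $\xi\in U^+_{\ge0}$, then $\xi\oM\subseteq\oM$ and
$\xi\cdot\cB_{\ge0}\subseteq\cB_{\ge0}$.
\end{lemma}

\begin{proof}
(a) The first two statements follow by continuity from
$M\cdot B^+=U^-_{\ge0}\cdot B^+$ and $MT_{>0}U^+=M$. The third holds
because $M$ is closed in $B^-U^+\cong U^-\times T\times U^+$.

(b) By continuity it is enough to show that $x_i(a)M\subseteq M$ for
$a\ge0$. For $b\ge0$ and any $j$ we have
$x_i(a)y_j(b)\in U^-_{\ge0}T_{>0}\,x_i(\R_{\ge0})$, by \eqref{xy} if $j=i$
and by commutativity otherwise. Since $T_{>0}$ normalizes $U^-_{\ge0}$,
repeating this gives
$x_i(a)U^-_{\ge0}\subseteq U^-_{\ge0}T_{>0}\,x_i(\R_{\ge0})\subseteq M$.
Now multiply on the right by $T_{>0}U^+$.
\end{proof}

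For each $v\in W$ choose a reduced expression
$v^{-1}=s_{j_1}\cdots s_{j_r}$, and put
\[
 \xi_v(\eps)=x_{j_1}(\eps)\cdots x_{j_r}(\eps)\in U^+_{\ge0}
 \qquad(\eps>0).
\]
This element tends to $1$ as $\eps\to0$. It moves $\cC^v$ into $\cC^1$,
where the Key Example applies.

\begin{lemma}\label{move}
We have $\xi_v(\eps)B^-\dot v\subseteq B^-U^+$. If $vs_i>v$, then
$\xi_v(\eps)B^-\dot v\subseteq B^-N_i$.
\end{lemma}

\begin{proof}
Since $\xi_v(\eps)\in B^-\dot v^{-1}B^-$,
\[
 \xi_v(\eps)B^-\dot v\subseteq B^-(\dot v^{-1}U^-\dot v)
 =B^-(U^+\cap\dot v^{-1}U^-\dot v).
\]
The last group is the product of the root subgroups for the roots
$\beta>0$ with $v\beta<0$. If $vs_i>v$, then $\alpha_i$ is not among them.
\end{proof}

From here to the end of Lemma~\ref{reduce} we fix $s=s_i$ and $v,w\in W$
with
\[
 vs>v\qquad\text{and}\qquad ws>w.
\]
The next lemma is the main step.

\begin{lemma}\label{sign}
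Let $g\in\oM\cap B^-\dot v\cap B^+\dot wB^+$.

\textup{(a)} If $t>0$, then $g\,y_i(t)\in\oM$.

\textup{(b)} If $t<0$, then $g\,y_i(t)\cdot B^+\notin\cB_{\ge0}$.

\textup{(c)} We have $g\dot s\in\oM$.
\end{lemma}

\begin{proof}
Let $\xi=\xi_v(\eps)$. By Lemmas \ref{M}(b) and \ref{move}, $\xi g$ lies in
$\oM\cap B^-N_i$. By Lemma~\ref{M}(a) it lies in $M$, so its unique
factorization in $U^-TU^+$ has the form
\[
 \xi g=uhn,\qquad u\in U^-_{\ge0},\quad h\in T_{>0},\quad n\in N_i.
\]
Here $u\in U^-(w)$, because $\xi,h,n\in B^+$. Put $c=\alpha_i(h)^{-1}>0$.
Since $y_i(t)$ normalizes $N_i$,
\begin{equation}\label{key}
 \xi\,g\,y_i(t)\in u\,y_i(ct)\,hN_i\qquad\text{for all }t\in\R.
\end{equation}

(a) For $t>0$ the right hand side of \eqref{key} is contained in $M$. Thus
$\xi_v(\eps)gy_i(t)\in M$ for every $\eps>0$. Let $\eps\to0$.

(b) For $t<0$ the point $\xi gy_i(t)\cdot B^+=uy_i(ct)\cdot B^+$ is not in
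$\cB_{\ge0}$, by \eqref{neg}. By Lemma~\ref{M}(b), neither is
$gy_i(t)\cdot B^+$.

(c) For $a>0$ we have
$gx_i(a)\dot s\in gy_i(1/a)\,T_{>0}U^+\subseteq\oM$, by \eqref{xs}, part
(a) and Lemma~\ref{M}(a). Let $a\to0$.
\end{proof}

Consider the $B^+$-equivariant morphism
\[
 \pi:\cC_{ws}\to\cC_w,\qquad
 b\dot w\dot s\cdot B^+\mapsto b\dot w\cdot B^+\quad(b\in B^+).
\]
Its fiber over a point $g\cdot B^+\in\cC_w$ is $gB^+\dot s\cdot B^+$. By
\eqref{xs} this fiber can be written in two ways,
\begin{equation}\label{fiber}
 \{g\,x_i(a)\dot s\cdot B^+\mid a\in\R\}
 =\{g\,y_i(t)\cdot B^+\mid t\in\R^*\}\sqcup\{g\dot s\cdot B^+\}.
\end{equation}
Since $v\alpha_i>0$, we have
\begin{equation}\label{absorb}
 B^-\dot v\,y_i(t)=B^-\dot v\qquad\text{and}\qquad
 B^-\dot v\dot s\,x_i(a)\dot s=B^-\dot v.
\end{equation}
This locates the points of the fiber.
\begin{itemize}
\item[(A)] If $g\in B^-\dot v$, then the points $gy_i(t)\cdot B^+$ with
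$t\neq0$ lie in $\cR_{v,ws}$, and $g\dot s\cdot B^+$ lies in $\cR_{vs,ws}$.
\item[(B)] If $g\in B^-\dot v\dot s$, then the whole fiber lies in
$\cR_{v,ws}$.
\end{itemize}
As $v$ varies the pairs $\{v,vs\}$ partition $W$, so (A) and (B) account
for all fibers of $\pi$. Therefore
\begin{equation}\label{rec}
 \pi(\cR_{vs,ws})\subseteq\cR_{v,w},\qquad
 \pi(\cR_{v,ws})\subseteq\cR_{v,w}\sqcup\cR_{vs,w}.
\end{equation}

\begin{lemma}\label{reduce}
The map $\pi$ takes both $\cR_{v,ws;>0}$ and $\cR_{vs,ws;>0}$ into
$\cR_{v,w;>0}$.
\end{lemma}

\begin{proof}
Let $B\in\cR_{z,ws;>0}$ with $z\in\{v,vs\}$, and let $\xi=\xi_z(\eps)$. By
Lemmas \ref{M}(b) and \ref{move}, $\xi\cdot B\in\cR_{1,ws;>0}$. So
\eqref{big} and \eqref{Uw} give $\xi\cdot B=uy_i(a)\cdot B^+$ with
$u\in U^-(w)$ and $a>0$. Hence
\[
 \xi\cdot\pi(B)=\pi(\xi\cdot B)=u\cdot B^+\in\cC^1\cap\cB_{\ge0}.
\]
Letting $\eps\to0$ shows that $\pi(B)\ge0$. If $\pi(B)\notin\cR_{v,w}$,
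then $z=v$ and $\pi(B)\in\cC^{vs}$, by \eqref{rec}. In that case
Lemma~\ref{move} gives
\[
 \xi\cdot\pi(B)\in\xi B^-\dot v\dot s\cdot B^+
 \subseteq B^-N_i\,\dot s\cdot B^+=\cC^{s},
\]
which is impossible because $\cC^s$ and $\cC^1$ are disjoint.
\end{proof}

Now let $v\le w$ be arbitrary, and fix a reduced expression
$w=s_{i_1}\cdots s_{i_n}$. Following \cite{MR}, put $v_n=v$ and
$v_{k-1}=\min(v_k,v_ks_{i_k})$ for $k=n,\dots,1$. The lifting property of
the Bruhat order gives $v_k\le s_{i_1}\cdots s_{i_k}$ for all $k$. Thus
$v_0=1$, and $v_{k-1}=v_k$ for exactly $m=\ell(w)-\ell(v)$ indices $k$. Let
$\bt=(t_k)\in(\R^*)^m$ be indexed by these $k$, and put
\[
 g(\bt)=g_1\cdots g_n,\qquad
 g_k=\begin{cases}
 y_{i_k}(t_k)&\text{if }v_{k-1}=v_k,\\
 \dot s_{i_k}&\text{if }v_{k-1}<v_k.
 \end{cases}
\]

\begin{proposition}\label{main}
Let $v\le w$ and $m=\ell(w)-\ell(v)$. The formula
$\gamma(\bt)=g(\bt)\cdot B^+$ defines a real algebraic map
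$\gamma:(\R^*)^m\to\cR_{v,w}$, which restricts to a homeomorphism
$\R_{>0}^m\to\cR_{v,w;>0}$.
\end{proposition}

\begin{proof}
The map $\gamma$ is visibly algebraic. We prove the remaining assertions by
induction on $n$, together with
\begin{equation}\label{ind}
 g\bigl((\R^*)^m\bigr)\subseteq B^-\dot v\cap B^+\dot wB^+,\qquad
 g(\R_{>0}^m)\subseteq\oM.
\end{equation}
If $n=0$, then $g=1$ and $\cR_{1,1;>0}=\{B^+\}$.

Let $n>0$, and put $i=i_n$, $s=s_i$, $v'=v_{n-1}$ and $w'=ws$. Then
$v's>v'$ and $w's>w'$, so the preceding results apply to $v'$, $w'$ and
$\pi:\cC_w\to\cC_{w'}$. Let $g'$ and $\gamma'$ be the maps attached to $v'$
and $s_{i_1}\cdots s_{i_{n-1}}$, and let $\bt'$ consist of the $t_k$ with
$k<n$. Then
\[
 g(\bt)=\begin{cases}
 g'(\bt')\,y_i(t_n)&\text{if }v=v',\\
 g'(\bt')\,\dot s&\text{if }v=v's.
 \end{cases}
\]
The first inclusion in \eqref{ind} follows from the induction hypothesis,
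\eqref{absorb} and $g_n\in B^+\dot sB^+$. The second follows from the
induction hypothesis and Lemma~\ref{sign}(a),(c). Hence $\gamma$ maps
$(\R^*)^m$ into $\cR_{v,w}$ and $\R_{>0}^m$ into $\cR_{v,w;>0}$.

Conversely, let $B\in\cR_{v,w;>0}$. By Lemma~\ref{reduce} and the induction
hypothesis, $\pi(B)=g'(\bt')\cdot B^+$ for some positive $\bt'$. We apply
(A) to the fiber over this point. If $v=v's$, then
$B=g'(\bt')\dot s\cdot B^+$. If $v=v'$, then
$B=g'(\bt')y_i(t_n)\cdot B^+$ for some $t_n\ne0$, and $t_n>0$ by
Lemma~\ref{sign}(b). In both cases $B=\gamma(\bt)$ with
$\bt\in\R_{>0}^m$.

Finally, if $B=\gamma(\bt)$ with $\bt$ positive, then
$\gamma'(\bt')=\pi(B)$ by \eqref{fiber}. By induction $\bt'$ is therefore
determined by $B$ and depends continuously on it. When $v=v'$ the same
holds for $t_n$, because $y_i(t_n)\cdot B^+=g'(\bt')^{-1}\cdot B$. So
$\gamma:\R_{>0}^m\to\cR_{v,w;>0}$ is a bijection with continuous inverse.
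\end{proof}

\begin{remark}
As in \cite{Ri}, the cell $\cR_{v,w;>0}$ is a connected component of
$\cR_{v,w}$. Indeed, $B^+$-orbits and $B^-$-orbits meet transversally, so
$\cR_{v,w}$ is a manifold of dimension $m$. The cell is connected, is
closed in $\cR_{v,w}$ by its definition, and is open by invariance of
domain. The case $v=w$ of the Proposition shows that the points
$\dot w\cdot B^+$ lie in $\cB_{\ge0}$ and are its $0$-dimensional cells.
\end{remark}

\end{document}
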